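\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\def\real{\mathbb{R}}
\def\var{\operatorname{var}}
\def\dist{\operatorname{dist}}
\def\EE{\mathcal{E}}
\def\GG{\mathcal{G}}
\def\JJ{\mathcal{J}}
\def\LL{\mathcal{L}}
\def\Sp{\mathcal{S}}

\begin{document}

\title[Whitney--H\"older continuity without towers]
{Whitney--H\"older continuity of the SRB measure of smooth unimodal maps, without towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give elementary proofs of the two main theorems of Baladi, Benedicks, and
Schnellmann on the SRB measures $\mu_t=\phi_t\,dx$ of a smooth family of
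nondegenerate unimodal maps.

{\it Upper bounds:} If $t_0$ is a Collet--Eckmann parameter, then
$$
\|\phi_t-\phi_{t_0}\|_{L^1}\le C|t-t_0|^{1/2}\,|\log|t-t_0||
$$
for nearby $t$ with uniform Collet--Eckmann constants. This implies their
Whitney--H\"older theorem, with one logarithm in place of more than four, for
bounded observables, and with no recurrence condition.

{\it Lower bounds:} At a mixing transversal Misiurewicz--Thurston parameter
$t_0$, the average of some $C^\infty$ observable changes by an amount
comparable to $|t-t_0|^{1/2}$, for all such $t$ on one side of $t_0$.

Neither towers nor spectral theory are used.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

An ergodic absolutely continuous invariant probability measure describes the
statistics of a positive Lebesgue measure set of orbits, and is for this reason
an SRB measure. When the dynamics $f_t$ depends on a parameter, one would like
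to know how fast the SRB measure $\mu_t=\phi_t\,dx$ moves.

For smooth uniformly hyperbolic systems it moves differentiably \cite{Ru1}. For
piecewise expanding unimodal maps, Keller \cite{Ke} found the modulus of
continuity $|t\log|t||$, and differentiability can fail \cite{BS1}. For smooth
unimodal maps, continuity holds on suitable sets of Collet--Eckmann parameters
\cite{RS,Ts}, but is lost if the constants are allowed to degenerate \cite{DT}.
Within a topological class, differentiability can be recovered \cite{Ru2,BS2}.

Transversal families, such as $tx(1-x)$, were treated by Baladi, Benedicks, and
Schnellmann \cite{BBS}. They obtained the modulus
$|t-t_0|^{1/2}|\log|t-t_0||^\Gamma$, $\Gamma>4$, for averages of $1/2$-H\"older
observables, along a set of parameters having density one at $t_0$. They also
showed that the exponent $1/2$ is attained at Misiurewicz--Thurston parameters.
As far as we know, theirs is the only proof of these results, and later work
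relies on it \cite{BS3,ABP}. It requires polynomial recurrence of the critical
orbit. Baladi and Smania \cite{BS3} expected this condition to be an artefact
of the method, and it limits the size of the parameter set in \cite{ABP}.

The proof in \cite{BBS} builds a tower for each parameter, matches the towers
of $f_t$ and $f_{t_0}$ up to a height depending on $t$, and compares truncated
transfer operators by a refinement of the perturbation theory of Keller and
Liverani \cite{KL}. Our proof compares the two maps for {\it a single iterate.}
Take $t_0=0$, and let $\LL$ be the ordinary transfer operator of $f_0$. The
upper bound comes from three observations.

First, cut each monotone branch of $f^n$ at the middle of its image. The
one-sided Koebe inequality controls each half by the derivative along the
critical orbit, however recurrent this orbit is. An induction on $n$ then gives
an inequality of Lasota--Yorke type for step functions
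(Proposition~\ref{p.LY}). In particular, $\phi_t$ is a sum of square root spikes
of uniformly bounded total size.

Second, $f_0$ is $f_t$ followed by a homeomorphism which moves points by
$O(|t|)$. This changes a spike by $O(|t|^{1/2})$ in $L^1$. Hence
$u=\phi_t-\phi_0$ is almost fixed by $\LL$, in the sense that
$\|u-\LL u\|_1=O(|t|^{1/2})$.

Third, $O(|\log|t||)$ iterates of $\LL$ make $u$ regular {\it relative to its
own $L^1$ norm,} up to a small error. By compactness and uniqueness of $\mu_0$,
a nonzero function of mean zero cannot be both regular and almost fixed. So
$\|u\|_1$ is at most a constant times the error accumulated during these
iterates. No mixing is involved, and renormalisable maps need no separate
treatment.

For the lower bound, we integrate an explicit coboundary with logarithmic
singularities against $\phi_t-\phi_0$.

Several ingredients are borrowed. Convexity of inverse branches was applied to
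transfer operators by Misiurewicz \cite{Mi}. The closest precedents for
Section~\ref{s.transfer} are the estimates on iterates of Lebesgue measure by
Nowicki and van Strien \cite{NvS} and by Nowicki \cite{No}. Descriptions of the
density by spikes are well known \cite{No,KN,Yo,Ru2}, as are Besov regularity of
the density \cite{CCS} and Lemma~\ref{l.laps} (see \cite{NS}). Paying for a
logarithmic number of iterates is Keller's idea \cite{Ke}, and our compactness
argument is that of Ehrling's lemma. From \cite{BBS} we take the passage to
density points and, for the lower bound, the use of $L^p$ norms and of
parameters on one side of $t_0$. No lemma of \cite{BBS} is used. The three facts
that we quote are listed in Section~\ref{ss.facts}.

The paper has the following structure. After the statements below,
Section~\ref{s.prel} sets up notation. Section~\ref{s.transfer} contains the
estimates for a single map. The upper bound is proved in
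Section~\ref{s.upper}. Section~\ref{s.lower} and the two appendices concern
only the lower bound.

\subsection{Setting}

We work with the families of \cite[Definition~1.1]{BBS}. All statements are
local in the parameter, so we take the parameter interval $\EE$ to be compact.

\begin{definition}[Smooth families]
Let $I=[0,1]$ and $c\in(0,1)$. A {\it smooth family} is a $C^2$ map
$t\mapsto f_t$ from $\EE$ to the $C^3$ self-maps of $I$, bounded in $C^4$, with
the following properties. Each $f_t$ is unimodal with critical point $c$, has
negative Schwarzian derivative, and satisfies $f_t''(c)<0$ and
$f_t(0)=f_t(1)=0$. Moreover,
\begin{equation}\label{eq.X}
\partial_tf_t=X_t\circ f_t\,,\qquad\text{with }\sup_t\|X_t\|_{C^1}<\infty\,.
\end{equation}
\end{definition}

As is customary, the boundary fixed point is understood to be repelling,
$f_t'(0)>1$. This convention is implicit in \cite{BBS}, where Proposition~2.1
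and its proof require it.

Put $c_{k,t}=f_t^k(c)$ and $D_{k,t}=|(f_t^k)'(c_{1,t})|$. The parameter $t$ is
{\it Collet--Eckmann} if $\liminf_k k^{-1}\log D_{k,t}>0$. In that case
$\mu_t=\phi_t\,dx$ denotes the unique absolutely continuous invariant probability
measure of $f_t$. The set of Collet--Eckmann parameters is the increasing union
of the closed sets
$$
\GG_H=\{t\in\EE\mid f_t'(0)\ge e^{1/H}\text{ and }
D_{k,t}\ge H^{-1}e^{k/H},\ \forall k\ge0\}\,,\qquad H=1,2,\dots
$$
A Collet--Eckmann parameter $t$ in the interior of $\EE$ is {\it transversal} if
$$
\JJ_t:=\sum_{j\ge0}\frac{(\partial_tf_t)(c_{j,t})}{(f_t^j)'(c_{1,t})}\ne0\,.
$$
A parameter $t$ is {\it mixing} if $f_t$ is topologically mixing on
$[c_{2,t},c_{1,t}]$. It is {\it Misiurewicz--Thurston} if the orbit of $c$ lands
on a repelling periodic orbit.

\subsection{Whitney--H\"older upper bounds}

The main result is \cite[Theorem~1.2]{BBS}:

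\begin{theorem}[Whitney--H\"older continuity]\label{t.main}
Suppose that a smooth family has a transversal Collet--Eckmann parameter. Then
some set $\Delta$ of Collet--Eckmann parameters, of positive Lebesgue measure,
has the following property. Given $t_0\in\Delta$ and $\Gamma>4$, one can find
$C$ and $\Delta_0\subset\Delta$, with $t_0$ a Lebesgue density point of
$\Delta_0$, such that
$$
\Big|\int A\,d\mu_t-\int A\,d\mu_{t_0}\Big|\le
C|t-t_0|^{1/2}|\log|t-t_0||^\Gamma\|A\|_{C^{1/2}}\,,
\quad\forall t\in\Delta_0\,,\ \forall A\in C^{1/2}(I)\,.
$$
\end{theorem}

Our set $\Delta$ contains almost every Collet--Eckmann parameter, so the bound
for analytic families in \cite[Corollary~1.6]{BBS} is included. One may also take
$\Gamma=1$ and replace $\|A\|_{C^{1/2}}$ by $\|A\|_{L^\infty}$, because
Theorem~\ref{t.main} is deduced from the next statement.

\begin{theorem}[Modulus of continuity of the density]\label{t.L1}
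For any smooth family, any $H$, and any $t_0\in\GG_H$, there exists $C$ such that
$$
\|\phi_t-\phi_{t_0}\|_{L^1}\le C|t-t_0|^{1/2}|\log|t-t_0||\,,
\qquad\forall t\in\GG_H\text{ with }0<|t-t_0|\le1/4\,.
$$
\end{theorem}

\subsection{Two-sided bounds at Misiurewicz--Thurston parameters}

The following theorem contains \cite[Theorem~1.7]{BBS}.

\begin{theorem}[The exponent $1/2$ is attained]\label{t.MT}
Let $t_0$ be a mixing transversal Misiurewicz--Thurston parameter of a smooth
family. For every large enough $H$, the set
$\{t\in\GG_H\mid(t-t_0)\JJ_{t_0}<0\}$ accumulates at $t_0$, and there exist
$A\in C^\infty(I)$ and $C\ge1$ such that
$$
C^{-1}|t-t_0|^{1/2}\le\Big|\int A\,d\mu_t-\int A\,d\mu_{t_0}\Big|\le C|t-t_0|^{1/2}
$$
for all $t$ in this set which are close enough to $t_0$.
\end{theorem}

\section{Preliminaries -- Inverse branches -- Spikes}\label{s.prel}

\subsection{Notation and quoted results}\label{ss.facts}

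We omit $t$ from the notation when it is fixed, and write $\|\cdot\|_p$ for the
$L^p$ norm. The transfer operator
$$
\LL u(x)=\sum_{f(y)=x}\frac{u(y)}{|f'(y)|}
$$
is positive, preserves integrals, and does not increase the $L^1$ norm. The
function $f_t'(x)/(x-c)$ is Lipschitz and does not vanish on $\EE\times I$. So
there is $b\ge2$ with
\begin{equation}\label{eq.b}
b^{-1}|x-c|\le|f_t'(x)|\le b|x-c|\,,\qquad c_{1,t}-f_t(x)\ge|x-c|^2/(2b)\,.
\end{equation}
A {\it lap} of $f^n$ is a maximal interval on which $f^n$ is monotone, and
$\ell_n$ is the largest length of a lap of $f^n$. An {\it $N$-step function}
($N\ge1$) is a real function which is constant on the interior of each lap of
$f^N$. It is also an $n$-step function for every $n\ge N$.

Our proofs of the three theorems use only the following results from dynamics.
\begin{itemize}
\item[(F1)] If $f$ is Collet--Eckmann, then all its periodic orbits are
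repelling \cite{Si}, and there is no interval on which all iterates are
monotone \cite{Gu}. Thus $\ell_n\to0$.
\item[(F2)] A Collet--Eckmann map has at most one absolutely continuous
invariant probability measure \cite{BL}.
\item[(F3)] A transversal Collet--Eckmann parameter is a Lebesgue density point
of the set of Collet--Eckmann parameters \cite[Main Theorem]{GS}.
\end{itemize}
The last one, which \cite{BBS} also quotes, serves only to show that $\Delta$ has
positive measure.

\subsection{Inverse branches}

\begin{lemma}[One-sided Koebe inequality]\label{l.koebe}
Let $g$ be a diffeomorphic inverse branch of $f^n$, $n\ge0$, on an open interval
with endpoints $a$ and $a'$. Then $|g'|$ is convex. If $x$ lies in the half of
the interval adjacent to $a$, and $y$ lies between $a$ and $x$, then
$|g'(x)|\le4|g'(y)|$.
\end{lemma}

\begin{proof}
The Schwarzian derivative $Sg$ is nonnegative, and $F=|g'|^{-1/2}$ satisfies
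$F''=-\frac12(Sg)F$. So $F$ is positive and concave. Hence $F^{-2}$ is convex,
and $F(x)\ge\frac{a'-x}{a'-y}F(y)\ge\frac12F(y)$.
\end{proof}

\subsection{Spikes}

Functions on $I$ are extended by zero to $\real$, and $\var v$ is the total
variation of the distributional derivative of $v$ on $\real$. Thus
$\|v\|_1\le\|v\|_\infty\le\frac12\var v$, and $\var$ is lower semicontinuous
on $L^1$.

\begin{definition}[Spike norm]
The {\it size} of a function $\psi$ as a spike at $z\in I$ is
$$
[\psi]_z=\sup_{h>0}\,h^{1/2}\var\big(\psi\,1_{\{|x-z|>h\}}\big)\,.
$$
We let $\|u\|_\Sp$ be the infimum of $\sum_k[\psi_k]_{z_k}$ over all countable
decompositions $u=\sum_k\psi_k$ and all points $z_k\in I$.
\end{definition}

Note that $[\psi]_z\le2\var\psi$, and that almost everywhere
\begin{equation}\label{eq.point}
|\psi(x)|\le[\psi]_z\,|x-z|^{-1/2}\,.
\end{equation}

\begin{lemma}[Cutting off the spikes]\label{l.cut}
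We have $\|u\|_{3/2}\le C\|u\|_\Sp$. If $\|u\|_\Sp<\infty$, then for each $h>0$
there is a function $u^h$ with
$$
\|u-u^h\|_1\le Ch^{1/2}\|u\|_\Sp\,,\qquad\var u^h\le Ch^{-1/2}\|u\|_\Sp\,.
$$
Sets which are bounded for $\|\cdot\|_\Sp$ are relatively compact in $L^1$.
\end{lemma}

\begin{proof}
Take a nearly optimal decomposition, put
$u^h=\sum_k\psi_k1_{\{|x-z_k|>h\}}$, and use \eqref{eq.point}. The last claim
follows from these bounds and Helly's theorem.
\end{proof}

\section{The transfer operator on step functions}\label{s.transfer}

In this section $f=f_t$ with $t\in\GG_H$, and $\rho=e^{-1/(4H)}$, so that
$D_k^{-1/2}\le H^{1/2}\rho^{2k}$. In Sections~\ref{ss.key} and~\ref{ss.LY}, the
constants depend only on $H$ and on the family.

\subsection{The key estimate}\label{ss.key}

The spike at $c_k$ is made of mass which was near $c$ exactly $k$ steps earlier.
To keep track of this mass, we set, for nonnegative $\psi$ and $v$,
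$$
M(\psi)=\sup_{r>0}\frac1r\int_{c-r}^{c+r}\psi\,dx\,,\qquad
M_n(v)=M(\LL^nv)\,,\qquad
\overline M_n(v)=\max_{1\le k\le n}\rho^kM_{n-k}(v)\,.
$$

\begin{lemma}[Key estimate]\label{l.key}
Let $v\ge0$ be an $n$-step function. Then $\LL^nv=\sum_{k=0}^n\psi_{n,k}$, where
$\psi_{n,k}\ge0$ and
\begin{equation}\label{eq.spikes}
\var\psi_{n,0}\le C\rho^n\|v\|_\infty\,,\qquad
[\psi_{n,k}]_{c_k}\le C\rho^k\,\overline M_n(v)\quad(1\le k\le n)\,.
\end{equation}
In addition,
\begin{equation}\label{eq.rec}
M_n(v)\le C\big(\|v\|_1+\rho^n\|v\|_\infty\big)+\tfrac12\overline M_n(v)\,.
\end{equation}
\end{lemma}

\begin{proof}
Cut each lap $Z$ of $f^n$ at the point which is sent to the midpoint of
$f^n(Z)$. Each half-lap contains one endpoint $z$ of $Z$. If $z\in\{0,1\}$, we
say that the half-lap has type $0$. Otherwise $f^{n-k}(z)=c$ for some
$1\le k\le n$, which is unique since $c$ is not periodic. We then say that the
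half-lap has type $k$, and we have $f^n(z)=c_k$. Let $E_k$ be the union of the
half-laps of type $k$, and put
$$
\psi_{n,k}=\LL^n(v1_{E_k})\,.
$$
The contribution $\chi$ of one half-lap is supported on the half of $f^n(Z)$
adjacent to $f^n(z)$. There it equals $v|_Z\cdot|g'|$, with $g=(f^n|_Z)^{-1}$, so
Lemma~\ref{l.koebe} applies to it. Note that a nonnegative convex function on
an interval, extended by zero, has variation at most four times its supremum.

For each of the two half-laps of type $0$, we have
$\sup\chi\le4\|v\|_\infty/|(f^n)'(z)|\le C\rho^n\|v\|_\infty$. This proves the
first bound in \eqref{eq.spikes}.

Let now $k\ge1$, and set $F_k(h)=h^{-1}\int_{|x-c_k|\le h}\psi_{n,k}\,dx$. For a
half-lap of type $k$, Lemma~\ref{l.koebe} gives
$\sup_{|x-c_k|>h}\chi\le4h^{-1}\int_{|x-c_k|\le h}\chi\,dx$. Summing over these
half-laps, we get
\begin{equation}\label{eq.varF}
\var\big(\psi_{n,k}1_{\{|x-c_k|>h\}}\big)\le16F_k(h)\,.
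\end{equation}

To bound $F_k(h)$, take $x\in E_k$ with $|f^n(x)-c_k|\le h$, and let $Z$ be its
lap. The interval $f^{n-k+1}(Z)$ has $c_1$ as an endpoint, and $f^{k-1}$ maps its
interior diffeomorphically onto that of $f^n(Z)$. By Lemma~\ref{l.koebe}, the
derivative of the inverse map is at most $4/D_{k-1}$ in modulus on the half
adjacent to $c_k$. Therefore $|f^{n-k+1}(x)-c_1|\le4h/D_{k-1}$, and \eqref{eq.b}
gives
$$
|f^{n-k}(x)-c|\le r:=(8bh/D_{k-1})^{1/2}\,.
$$
It follows that
$hF_k(h)\le\int_{\{|f^{n-k}-c|\le r\}}v\,dx\le rM_{n-k}(v)$. Since also
$hF_k(h)\le\|v\|_1$, we have
\begin{equation}\label{eq.F}
F_k(h)\le C\min\Big\{\frac{\|v\|_1}{h}\,,\ \frac{M_{n-k}(v)}{(D_{k-1}h)^{1/2}}\Big\}\,.
\end{equation}
Together with \eqref{eq.varF}, this proves the second bound in \eqref{eq.spikes}.

Finally, put $d=|c_k-c|$. The quantity $r^{-1}\int_{c-r}^{c+r}\psi_{n,k}\,dx$ is
at most $16F_k(d/2)$ if $r\le d/2$, by \eqref{eq.varF}, and at most $3F_k(3r)$ if
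$r>d/2$. So $M(\psi_{n,k})$ is bounded by a constant times the right hand side
of \eqref{eq.F} at $h=d$. By the chain rule and \eqref{eq.b},
$$
b^kd\ge bD_{k-1}d\ge D_k\ge H^{-1}\rho^{-4k}\,.
$$
(This is why no recurrence condition is needed.) Hence
$$
M(\psi_{n,k})\le C_0\min\big\{b^k\|v\|_1\,,\ \rho^k\,\overline M_n(v)\big\}\,.
$$
Fix $k_0$ with $C_0\sum_{k>k_0}\rho^k\le1/2$. Use the first bound for
$1\le k\le k_0$, the second for $k>k_0$, and $M(\psi_{n,0})\le\var\psi_{n,0}$.
Summing over $k$ gives \eqref{eq.rec}.
\end{proof}

\subsection{A Lasota--Yorke inequality -- The invariant density}\label{ss.LY}

\begin{proposition}[Lasota--Yorke inequality for step functions]\label{p.LY}
There exists $C_1\ge1$ such that, for every $N$-step function $v$ and all
$n\ge N$,
$$
\|\LL^nv\|_\Sp\le C_1\big(\|v\|_1+\rho^{n-N}\|v\|_\infty\big)\,.
$$
If $v\ge0$, this bound is achieved by a decomposition into nonnegative spikes.
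\end{proposition}

\begin{proof}
Treating the positive and negative parts separately, we may assume $v\ge0$. By
\eqref{eq.rec} and induction, starting from $M_0(1)=2$, we have
\begin{equation}\label{eq.M1}
\sup_nM_n(1)\le C\,.
\end{equation}
Hence $M_n(v)\le C\|v\|_\infty$ for all $n$. So, if $C'$ is large, then
$$
M_n(v)\le C'\big(\|v\|_1+\rho^{n-N}\|v\|_\infty\big)
$$
holds for $n\le N$. If this inequality holds at all times before $n$, then
$\overline M_n(v)$ is bounded by its right hand side. Thus \eqref{eq.rec}
propagates it to all $n>N$, provided $C'$ is at least twice the constant in
\eqref{eq.rec}. Now sum \eqref{eq.spikes} over $k$.
\end{proof}

\begin{corollary}[Spikes of the invariant density]\label{c.density}
For $t\in\GG_H$ we have $\phi_t=\sum_{k\ge1}\psi_k$, with $\psi_k\ge0$ and
$[\psi_k]_{c_{k,t}}\le C\rho^k$. In particular,
$\sup_{t\in\GG_H}\|\phi_t\|_\Sp<\infty$.
\end{corollary}

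\begin{proof}
Take $v=1$ in Lemma~\ref{l.key}, and put $\psi_{n,k}=0$ for $k>n$. The averages
$\frac1m\sum_{n=1}^m\psi_{n,k}$ tend to zero if $k=0$. For $k\ge1$ they are
spikes at $c_k$ of size at most $C\rho^k$, by \eqref{eq.spikes} and
\eqref{eq.M1}. By Lemma~\ref{l.cut} and a diagonal argument, they converge in
$L^1$ along a subsequence of $m$, for every $k$, to limits $\psi_k$ obeying the
same bound. As these bounds are summable, $\frac1m\sum_{n=1}^m\LL^n1$ converges
to $\sum_k\psi_k$ along the subsequence. The limit is an invariant probability
density, so it is $\phi_t$ by (F2).
\end{proof}

\subsection{Approximation by step functions}

The next two lemmas will be applied only at $t_0$, so their constants are allowed
to depend on $f$.

\begin{lemma}[Laps shrink exponentially]\label{l.laps}
There exist $C$ and $\sigma<1$ with $\ell_n\le C\sigma^n$ for all $n$.
\end{lemma}

\begin{proof}
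Let $m_n$ be the maximum of $M_n(1_Z)$ over the laps $Z$ of $f^n$, which is
finite by \eqref{eq.M1}. Put $\overline m_n=\max_{1\le k\le n}\rho^km_{n-k}$. A lap
$Z$ of $f^n$ lies in a lap of $f^{n-k}$, so
$\overline M_n(1_Z)\le\overline m_n$. Lemma~\ref{l.key} and Lemma~\ref{l.cut} give
$$
m_n\le C(\ell_n+\rho^n)+\tfrac12\overline m_n\,,\qquad
\|\LL^n1_Z\|_{3/2}\le C(\rho^n+\overline m_n)\,.
$$
Let $n>s\ge1$. A lap $Z'$ of $f^n$ lies in a lap $Z$ of $f^{n-s}$, and
$f^{n-s}(Z')$ lies in a lap of $f^s$. Applying H\"older's inequality to
$|Z'|=\int_{f^{n-s}(Z')}\LL^{n-s}1_Z\,dx$, we find
\begin{equation}\label{eq.ell}
\ell_n\le C\ell_s^{1/3}(\rho^{n-s}+\overline m_{n-s})\,.
\end{equation}
By (F1), we can thus fix $s$ so large that
$m_n\le\rho^{n-s}+\frac18\overline m_{n-s}+\frac12\overline m_n$ for all $n>s$.
Choose $\sigma\in(\rho,1)$ with $\sigma^{-s}\le2$, and $C'\ge8$ with
$m_n\le C'\sigma^n$ for $n\le s$. Since $2+C'/4+C'/2\le C'$, induction gives
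$m_n\le C'\sigma^n$ for all $n$. We conclude by \eqref{eq.ell}.
\end{proof}

\begin{lemma}[Step approximation]\label{l.step}
Given $R\ge1$ and $0<\epsilon\le1/2$, there is $N\le C\log(R/\epsilon)$ with the
following property. For each $u$ of mean zero with $\|u\|_\Sp\le R$, there is an
$N$-step function $v$ of mean zero such that
$$
\|u-v\|_1\le\epsilon\,,\qquad\rho^N\|v\|_\infty\le\epsilon\,.
$$
\end{lemma}

\begin{proof}
Lemma~\ref{l.cut} gives $u^h$ with $\|u-u^h\|_1\le\epsilon/4$ and
$\var u^h\le CR^2/\epsilon$. Subtracting its mean, we get $\tilde u$ of mean zero
with $\|u-\tilde u\|_1\le\epsilon/2$ and $\var\tilde u\le CR^2/\epsilon$. Let $v$
be obtained by averaging $\tilde u$ over each lap of $f^N$. Then
$\|\tilde u-v\|_1\le\ell_N\var\tilde u$ and $\|v\|_\infty\le\var\tilde u$. The
claim follows from Lemma~\ref{l.laps}.
\end{proof}

\section{Upper bounds --- Proof of Theorems~\ref{t.main} and~\ref{t.L1}}\label{s.upper}

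\subsection{Reduction to two propositions}

From now on we assume $t_0=0$, and we write $f=f_0$ and $\LL=\LL_0$. We state two
propositions, deduce the theorems, and then prove the propositions.

\begin{proposition}[$\phi_t$ is almost fixed by $\LL$]\label{p.one}
For each $H$ there exists $C$ such that $\|\phi_t-\LL\phi_t\|_1\le C|t|^{1/2}$
for all $t\in\GG_H$.
\end{proposition}

\begin{proposition}[Almost fixed functions of mean zero are small]\label{p.almost}
If $f$ is Collet--Eckmann, there exists $C$ such that
$\|u\|_1\le C\epsilon|\log\epsilon|$ whenever $u$ has mean zero,
$\|u\|_\Sp\le1$, and $\|u-\LL u\|_1\le\epsilon$, with $0<\epsilon\le1/2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t.L1}]
We have $\LL\phi_0=\phi_0$. So, by Corollary~\ref{c.density} and
Proposition~\ref{p.one}, Proposition~\ref{p.almost} applies to
$u=(\phi_t-\phi_0)/C$ and $\epsilon=|t|^{1/2}$, for a large $C$ independent
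of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $\GG_H^*$ be the set of points of $\GG_H$ which are Lebesgue density points of
$\GG_H$, and put $\Delta=\bigcup_H\GG_H^*$. Each $\GG_H\setminus\GG_H^*$ has
measure zero. So $\Delta$ contains almost every Collet--Eckmann parameter, and it
has positive measure by (F3). If $t_0\in\GG_H^*$, then $t_0$ is a density point of
$\Delta_0=\GG_H^*\cap[t_0-1/4,t_0+1/4]$. On this set $|\log|t-t_0||\ge1$, and
Theorem~\ref{t.L1} gives the required bound for all $\Gamma\ge1$.
\end{proof}

\subsection{The effect of parameter change: Proof of Proposition~\ref{p.one}}\label{ss.one}

For $x,x'\in I$, the function $y(s)=f_s(x)-f_s(x')$ satisfies $|y'|\le C|y|$, by
\eqref{eq.X}. Hence $y(0)=e^{O(|t|)}y(t)$. So the formula
$\Phi_t\circ f_t=f_0$ defines an increasing bi-Lipschitz map $\Phi_t$ on
$[0,c_{1,t}]$. We extend it to $\real$ with slope one. Then
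$$
|\Phi_t(x)-x|\le C|t|\,,\qquad|\Phi_t'-1|\le C|t|\,.
$$
The operator $T_tv=(v/\Phi_t')\circ\Phi_t^{-1}$ is an isometry of $L^1(\real)$,
and $\LL=T_t\LL_t$. In particular,
\begin{equation}\label{eq.T}
\LL\phi_t=T_t\phi_t\,.
\end{equation}
The difference $|v(\Phi_t^{-1}(x))-v(x)|$ is at most the variation of $v$ on
$[x-C|t|,x+C|t|]$. Integrating in $x$, we get, for $v$ supported in $I$,
\begin{equation}\label{eq.TBV}
\|T_tv-v\|_1\le\|v\circ\Phi_t^{-1}-v\|_1+C|t|\,\|v\|_1\le C|t|\var v\,.
\end{equation}
Apply Lemma~\ref{l.cut} to $\phi_t$ with $h=|t|$. By Corollary~\ref{c.density},
$$
\|\phi_t-T_t\phi_t\|_1\le2\|\phi_t-\phi_t^h\|_1+C|t|\var\phi_t^h\le C|t|^{1/2}\,.
$$
In view of \eqref{eq.T}, this is the claim. \qed

\subsection{Almost fixed functions: Proof of Proposition~\ref{p.almost}}

Let $C_1$ be the constant of Proposition~\ref{p.LY}. We claim that there is $C_2$
such that every $w$ of mean zero satisfies
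\begin{equation}\label{eq.ehrling}
\|w\|_1\le\frac{\|w\|_\Sp}{2C_1}+C_2\|w-\LL w\|_1\,.
\end{equation}
If not, there are $w_j$ of mean zero with $\|w_j\|_1=1$, $\|w_j\|_\Sp\le2C_1$,
and $\|w_j-\LL w_j\|_1\to0$. By Lemma~\ref{l.cut}, a subsequence converges in
$L^1$ to some $w\ne0$ of mean zero with $\LL w=w$. Since $|w|\le\LL|w|$ and both
sides have the same integral, $|w|$ is fixed too. So the positive and negative
parts of $w$ are nonzero, mutually singular, and invariant. This contradicts (F2).

Now let $u$ and $\epsilon$ be as in the proposition. Take
$N\le C|\log\epsilon|$ and $v$ from Lemma~\ref{l.step}, with $R=1$, and put
$w=\LL^{2N}v$. Proposition~\ref{p.LY} gives
$$
\|w\|_\Sp\le C_1(\|u\|_1+2\epsilon)\,.
$$
Since $\LL$ does not increase the $L^1$ norm, we also have
$$
\|w-\LL w\|_1\le\|v-\LL v\|_1\le3\epsilon\,,\qquad
\|w-u\|_1\le\epsilon+\|\LL^{2N}u-u\|_1\le(2N+1)\epsilon\,.
$$
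Inserting these three bounds in \eqref{eq.ehrling}, we obtain
$$
\|u\|_1\le\tfrac12\|u\|_1+(2N+2+3C_2)\epsilon\,.
$$
This proves the proposition, and with it Theorems~\ref{t.main}
and~\ref{t.L1}. \qed

\begin{remark}[Further properties of $\Delta_0$]
In the proof of Theorem~\ref{t.main}, each $\GG_H$ may be replaced by countably
many measurable subsets, as long as the union of all of them has positive measure.
This gives the other features of the sets in \cite{BBS}. By \cite{GS}, we may keep
only polynomially recurrent parameters, sorted by their constants. By the
exponential decay of correlations of each individual Collet--Eckmann map
\cite{KN}, we may also sort parameters by their renormalisation period $P$ and by
an integer $H'$ such that $C^1$ correlations of the ergodic components of $f_t^P$
at time $k$ are at most $H'e^{-k/H'}$ times the product of the norms. These
conditions are Borel, since $P$ and the supports of the components are determined
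by the critical orbit, and $t\mapsto\phi_t$ is continuous on $\GG_H$. The period
and the mixing rate are then uniform on $\Delta_0$. Mollifying H\"older
observables yields \cite[Theorem~1.3]{BBS}.
\end{remark}

\section{Lower bounds in the Misiurewicz--Thurston case --- Proof of Theorem~\ref{t.MT}}
\label{s.lower}

Let $t_0=0$ be as in Theorem~\ref{t.MT}, and take $H$ large, so that $0\in\GG_H$.
Put
$$
K=\{c_k\mid k\ge1\}\,,\qquad\omega(x)=\dist(x,K)\,,\qquad
Y=f^{-1}(K)\setminus(K\cup\{c\})\,.
$$
The sets $K$ and $Y$ are finite, and $c\notin K$. If $c_1$ were equal to $1$, then
$t\mapsto f_t(c)$ would be maximal at $t=0$, and every term of $\JJ_0$ would
vanish. Therefore $K\cup Y\subset(0,1)$.

Each $z\in K\cup Y$ lands on a repelling periodic orbit without passing through
$c$. By the implicit function theorem, it has a $C^1$ continuation $z(t)$, with
$f_t(z(t))=(f(z))(t)$. The continuation $c_1(t)$ of $c_1$ should not be confused
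with the critical value $c_{1,t}$. Their difference satisfies
\begin{equation}\label{eq.tau}
\tau(t):=c_1(t)-c_{1,t}=-\JJ_0\,t+o(t)\,.
\end{equation}
Indeed, differentiate $c_{j+1}(t)=f_t(c_j(t))$ at $t=0$, divide by $(f^j)'(c_1)$,
and sum over $j\ge1$. This shows that the derivative of $c_1(t)$ at $0$ is minus
the sum of the terms with $j\ge1$ in $\JJ_0$. The derivative of $c_{1,t}$ is the
term with $j=0$.

So the parameters in Theorem~\ref{t.MT} are the small $t\in\GG_H$ with
$\tau(t)>0$. We need one estimate, proved in Section~\ref{ss.weight}, and two
lemmas of a standard kind, proved in the appendices.

\begin{proposition}[Weighted upper bound]\label{p.weight}
There exist $p>1$ and $C_3$ such that
$\|\omega\cdot(\phi_t-\phi_0)\|_p\le C_3|t|^{1/2}$ for all $t\in\GG_H$.
\end{proposition}

\begin{lemma}[Mixing]\label{l.mix}
The density $\phi_0$ is bounded away from zero near $c$. There exists $C$ such
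that $\|\LL^nu\|_1\le Ce^{-\sqrt n/C}\var u$ for all $u$ of mean zero and all
$n\ge0$.
\end{lemma}

\begin{lemma}[Existence of parameters]\label{l.par}
If $H$ is large enough, then $\GG_H$ contains Misiurewicz--Thurston parameters
$t$ with $\tau(t)>0$ arbitrarily close to $0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t.MT}]
The accumulation claim is Lemma~\ref{l.par}. Let $t\in\GG_H$ be small, with
$\tau(t)\ge0$. For a polynomial $Q$ to be chosen, independent of $t$, put
$$
G_t(x)=Q(x)+\sum_{z\in K}\log|x-z(t)|\,,\qquad B_t=G_t\circ f_t-G_t\,.
$$
Since $\phi_t\in L^{3/2}$, the function $G_t$ is $\mu_t$-integrable. Hence
\begin{equation}\label{eq.cob}
\int B_t\,\phi_t\,dx=0\,.
\end{equation}

We first locate the singularities of $B_t$. A point $z\in K\setminus\{c_1\}$ has
two preimages $y,y'\in K\cup Y$. The quotient of $f_t(x)-z(t)$ by
$(x-y(t))(x-y'(t))$ is a second divided difference of $f_t$. It is thus Lipschitz
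in $(t,x)$, and it does not vanish. The same holds for
$(c_{1,t}-f_t(x))/(x-c)^2$. Each point of $K\cup Y$ occurs exactly once among
these preimages. So the singularities at the points of $K$ cancel, and
$$
B_t(x)=S_t(x)+2\log|x-c|+\sum_{y\in Y}\log|x-y(t)|+R_t(x)\,,
$$
where $R_t(x)$ is Lipschitz in $(t,x)$ and
$$
S_t(x)=\log\Big(1+\frac{\tau(t)}{c_{1,t}-f_t(x)}\Big)\ge0\,.
$$
Fix a closed neighbourhood $U$ of $K$ disjoint from $Y\cup\{c\}$. On $U$, the
function $B_0$ is Lipschitz, and both $S_t$ and $B_t-B_0$ are $O(|t|)$. On $I$, we
have $\|B_t-B_0-S_t\|_1=O(|t\log|t||)$, and $B_t\to B_0$ in $L^q$ as $t\to0$, for
every $q<\infty$.

The set $K$ is a single forward orbit ending in a cycle. So any function on $K$
differs from its mean over the cycle by a coboundary. We can therefore choose $Q$
so that $B_0$ takes a constant value $\beta$ on $K$. With $q=p/(p-1)$, we get
\begin{equation}\label{eq.Lq}
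(B_0-\beta)/\omega\in L^q\,,\qquad\lim_{t\to0}\|(B_t-B_0)/\omega\|_q=0\,.
\end{equation}

Now let $\tau(t)>0$. Where $|x-c|\le\tau(t)^{1/2}$, we have $S_t\ge C^{-1}$ by
\eqref{eq.b}, and $\phi_0\ge C^{-1}$ by Lemma~\ref{l.mix}. Outside $U$, the density
$\phi_0$ is bounded, by Corollary~\ref{c.density} and \eqref{eq.point}. Using
\eqref{eq.cob} at $t$ and at $0$, and then \eqref{eq.tau}, we find $\gamma>0$ such
that, for small $t$,
\begin{align}\label{eq.low}
\int B_t\,(\phi_0-\phi_t)\,dx&=\int(B_t-B_0)\,\phi_0\,dx\\
\nonumber&=\int S_t\,\phi_0\,dx+O(|t\log|t||)\ge\gamma|t|^{1/2}\,.
\end{align}

It remains to replace $B_t$ by a fixed smooth function. The functions $A/\omega$,
where $A\in C^\infty(I)$ vanishes near $K$, are dense in $L^q$. By \eqref{eq.Lq},
one such $A$ satisfies $\|(B_t-\beta-A)/\omega\|_q\le\gamma/(2C_3)$ for all small
$t$ with $\tau(t)>0$. Since $\phi_0-\phi_t$ has mean zero, \eqref{eq.low},
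Proposition~\ref{p.weight}, and H\"older's inequality give
\[
\frac\gamma2\,|t|^{1/2}\le\int A\,(\phi_0-\phi_t)\,dx
\le C_3\|A/\omega\|_q\,|t|^{1/2}\,.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{p.weight}}\label{ss.weight}

We begin with an estimate which involves only the map $f$.

\begin{lemma}[Iterating a function supported near $K$]\label{l.atom}
Let $0<\eta<1$ and $1/p=1-\eta/6$. There exists $C$ such that, if $a$ has mean
zero and vanishes on $\{\omega>r\}$ for some $r>0$, then
$$
\sum_{k\ge0}\|\omega\,\LL^ka\|_p\le C\|a\|_1^{1-\eta}\,(r\var a)^\eta\,.
$$
\end{lemma}

\begin{proof}
There is $\Lambda>1$ with $C^{-1}\Lambda^k\le|(f^k)'(z)|\le C\Lambda^k$ for all
$z\in K$ and $k\ge0$. Fix a small $\delta>0$, and let $m\ge0$ be minimal with
$\Lambda^mr\ge\delta$. We claim that, for $0\le k\le m$,
\begin{equation}\label{eq.early}
\LL^ka=0\ \text{ on }\{\omega>C\Lambda^kr\}\,,\qquad
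\var\LL^ka\le C\Lambda^{-k}\var a\,.
\end{equation}
This is trivial if $m=0$. Otherwise, let $J$ be the $r$-neighbourhood of a point
of $K$. For small $\delta$, induction on $k\le m$ shows that the variation of
$\log|(f^k)'|$ on $J$ is at most $C\sum_{j<k}|f^j(J)|\le1$, and hence that
$|f^k(J)|\le C\Lambda^kr\le C\Lambda\delta$. In particular, these intervals stay
away from $c$. This gives \eqref{eq.early}.

Put $W=r\var a$. For $k<m$, \eqref{eq.early} implies that $\omega\,\LL^ka$ is
bounded by $CW$ and supported on a set of measure at most $C\Lambda^{k-m}$. So
$$
\|\omega\,\LL^ka\|_{6/5}\le CW\Lambda^{-5(m-k)/6}\,.
$$
For $k\ge m$, we use $\var\LL^ma\le CW$. It gives $|\LL^ka|\le CW\LL^{k-m}1$, so
that $\|\LL^ka\|_{3/2}\le CW$ by Proposition~\ref{p.LY} and Lemma~\ref{l.cut}.
With Lemma~\ref{l.mix}, we obtain
$$
\|\omega\,\LL^ka\|_{6/5}\le\|\LL^ka\|_1^{1/2}\,\|\LL^ka\|_{3/2}^{1/2}
\le CWe^{-\sqrt{k-m}/C}\,.
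$$
Finally,
$\|\omega\,\LL^ka\|_p\le\|a\|_1^{1-\eta}\|\omega\,\LL^ka\|_{6/5}^\eta$ by
H\"older's inequality, and we sum over $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.weight}]
Functions of bounded variation are dense in $L^1$, so Lemma~\ref{l.mix} implies
that $\LL^n\phi_t\to\phi_0$ in $L^1$. By \eqref{eq.T},
\begin{equation}\label{eq.series}
\phi_t-\phi_0=\sum_{k\ge0}\LL^k(\phi_t-T_t\phi_t)\,.
\end{equation}
Write $\phi_t=\sum_{j\ge1}\psi_j$ as in Corollary~\ref{c.density}. For
$h\in\{1/2,1/4,\dots\}$, put
$$
\psi_{j}^{(h)}=\psi_j\,1_{\{h<|x-c_{j,t}|\le2h\}}\,,\qquad
a_{j,h}=\psi_{j}^{(h)}-T_t\psi_{j}^{(h)}\,.
$$
The functions $a_{j,h}$ are supported in $I$, have mean zero, and add up to
$\phi_t-T_t\phi_t$. Since $|c_{j,t}-c_j|\le Cb^j|t|$, the function $a_{j,h}$
vanishes on $\{\omega>r\}$ for $r=Cb^j(h+|t|)$.

We have $\var\psi_{j}^{(h)}\le C\rho^jh^{-1/2}$ and
$\|\psi_{j}^{(h)}\|_1\le C\rho^jh^{1/2}$. The function
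$(1/\Phi_t')\circ f_t=f_t'/f_0'$ is uniformly Lipschitz, so $1/\Phi_t'$ has
uniformly bounded variation, and $\var T_tv\le C\var v$. Setting
$\vartheta_h=\min(h/|t|,|t|/h)^{1/2}$ and using \eqref{eq.TBV}, we get
\begin{align*}
\|a_{j,h}\|_1&\le C\rho^j\min(h^{1/2},|t|h^{-1/2})=C\rho^j|t|^{1/2}\vartheta_h\,,\\
r\var a_{j,h}&\le C\rho^jb^j(h+|t|)h^{-1/2}\le2C\rho^jb^j|t|^{1/2}\vartheta_h^{-1}\,.
\end{align*}
Choose $0<\eta<1/2$ with $\rho b^\eta<1$. By \eqref{eq.series} and
Lemma~\ref{l.atom},
\[
\|\omega\cdot(\phi_t-\phi_0)\|_p\le
C|t|^{1/2}\sum_{j\ge1}(\rho b^\eta)^j\sum_h\vartheta_h^{1-2\eta}
\le C_3|t|^{1/2}\,.\qedhere
\]
\end{proof}

\appendix

\section{Mixing: Proof of Lemma~\ref{l.mix}}

Exponential rates are known \cite{KN}. The weaker rate that we need follows from
Proposition~\ref{p.LY} by Doeblin's lower bound argument (compare \cite{LY}).

Fix a compact interval $V\subset(c_2,c_1)$ with $c$ in its interior. For every
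nontrivial interval $J\subset I$,
\begin{equation}\label{eq.cover}
f^m(J)\supset V\quad\text{for all large }m\,.
\end{equation}
Indeed, some iterate of $J$ contains $c$, by (F1). By topological mixing, all
sufficiently late iterates then meet both components of $[c_2,c_1]\setminus V$.

We claim that there are $m\ge1$ and $\delta>0$ such that, for any $N$ and any
$N$-step function $v\ge0$ with $\rho^N\|v\|_\infty\le\|v\|_1$,
\begin{equation}\label{eq.doeblin}
\LL^{n+m}v\ge\delta\|v\|_1\ \text{ on }V\,,\qquad\forall n\ge2N\,.
\end{equation}
We may assume $\|v\|_1=1$. Then $\LL^nv$ is a sum of nonnegative spikes of total
size at most $2C_1$. Cutting them off as in Lemma~\ref{l.cut}, at a small fixed
$h$, gives $0\le w\le\LL^nv$ with $\int w\,dx\ge1/2$ and $\var w\le C$. Divide $I$
into a fixed number, at least $4C$, of equal intervals. On one of them
$w\ge1/4$. If \eqref{eq.cover} holds at time $m$ for all these intervals, then
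\eqref{eq.doeblin} holds with $\delta=b^{-m}/4$.

Taking $v=1$ and recalling the proof of Corollary~\ref{c.density}, we get
$\phi_0\ge\delta$ on $V$.

Now let $u_0=u$ have mean zero, with $\var u\le1$. Let $\epsilon$ be small, and
take $N\le C|\log\epsilon|$ from Lemma~\ref{l.step} with $R=2C_1$. Suppose that
$u_i$ has mean zero, that $\|u_i\|_\Sp\le R$, and that
$\sqrt\epsilon\le\|u_i\|_1\le1$. Let $v_i$ be its step approximation, and put
$u_{i+1}=\LL^{2N+m}v_i$. Then $\|u_{i+1}\|_\Sp\le R$ by Proposition~\ref{p.LY}. The
positive and negative parts of $v_i$ both have integral $\|v_i\|_1/2\ge\epsilon$,
so \eqref{eq.doeblin} applies to each of them. Hence
$$
\|u_{i+1}\|_1\le(1-\delta|V|)\|v_i\|_1\le(1-\delta|V|/2)\|u_i\|_1\,.
$$
We thus reach $\|u_i\|_1<\sqrt\epsilon$ for some $i\le C|\log\epsilon|$. Since
$\|\LL^{i(2N+m)}u-u_i\|_1\le i\epsilon$, we have $\|\LL^nu\|_1\le2\sqrt\epsilon$
for all $n\ge C|\log\epsilon|^2$. As $\epsilon$ was an arbitrary small number, this
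is the claimed rate. \qed

\section{Existence of parameters: Proof of Lemma~\ref{l.par}}

Let $c_j$ be periodic, of period $P$. Choose an open interval $W\ni c_j$ and
$\lambda>1$ such that $|(f_t^P)'|\ge\lambda$ on $W$ for all small $t$. By
\eqref{eq.cover}, there is a periodic point in $V\setminus K$, and its preimages
are dense in $I$. Pick two of them in $W$, with $y^-<c_j<y^+$. Their orbits end on
a cycle which is repelling by (F1) and disjoint from $K$, so they avoid $c$. These
points therefore have continuations $y^\pm(t)$. Put $J_t=(y^-(t),y^+(t))$.

Consider small $t$ on the side where $\tau(t)>0$. Then $c_{j,t}\in J_t$, and
$c_{j,t}\ne c_j(t)$ because $f_t^{j-1}$ is injective near $c_1$. By expansion,
there is a first $n=n(t)$ with $c_{j+nP,t}\notin J_t$. The function $n(\cdot)$ is
locally constant at $t$ unless
$$
c_{j+n(t)P,t}\in\{y^-(t),y^+(t)\}\,.
$$
Since $n(t)\to\infty$ as $t\to0$, this coincidence occurs for arbitrarily small
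$t$.

Such parameters are Misiurewicz--Thurston. The orbit of their critical value
consists of $j-1$ steps close to $K$, then $n(t)$ blocks of length $P$ starting in
$W$, and then the orbit of $y^-(t)$ or $y^+(t)$. Along this orbit $|f_t'|$ is
bounded below uniformly. Each block expands by at least $\lambda$, and the last
part reaches a uniformly repelling cycle in bounded time. So $D_{k,t}$ grows
exponentially with constants independent of $t$, and all these parameters lie in
one set $\GG_H$. \qed

\end{document}
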